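\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathscr B}
\newcommand{\Leb}{\mathrm{Leb}}

\title[Ruelle's folding inequality for $C^1$ maps]{Ruelle's folding inequality and the positivity of entropy production fail for $C^1$ maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine the regularity needed for Ruelle's conjectured bound on entropy by folding entropy and negative Lyapunov exponents. The bound is known for $C^{1+\alpha}$ maps. We prove it for $C^1$ maps under an integrability condition, and show that it fails, on every closed manifold, for every non-H\"older modulus of continuity of the derivative. The same threshold governs the positivity of entropy production for SRB measures. Finally, we construct a $C^1$ homeomorphism of the two-torus, conjugate to an Anosov automorphism and with a single critical point, whose physical SRB measure has negative entropy production.
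\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a $C^1$ self-map of a closed Riemannian manifold $M$, and let $\mu$ be an invariant probability measure. Write $\lambda^+(x)$ for the sum of the positive Lyapunov exponents, and $\lambda^-(x)\in[0,\infty]$ for the absolute value of the sum of the negative ones. The Margulis--Ruelle inequality \cite{Ru78} states that $h_\mu(f)\le\int\lambda^+\,d\mu$. For a diffeomorphism it also applies to the inverse, and gives $h_\mu(f)\le\int\lambda^-\,d\mu$. Ruelle \cite{Ru96} used this second bound to derive a form of the second law of thermodynamics: a steady state satisfying Pesin's formula $h_\mu(f)=\int\lambda^+\,d\mu$ cannot expand volume on average.

For non-invertible maps, Ruelle \cite{Ru96} introduced the folding entropy $F_\mu(f)$, which is the conditional entropy of a point given its image. He conjectured that
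\begin{equation}\label{fold}
h_\mu(f)\le F_\mu(f)+\int\lambda^-\,d\mu .
\end{equation}
Liu \cite{Liu03} proved \eqref{fold} for $C^{1+\alpha}$ maps under polynomial-type conditions near the critical set. Liao and Wang \cite{LW18} removed these conditions and proved it for all $C^{1+\alpha}$ maps. For the case of equality and the continuity of folding entropy, see \cite{Liu08,LW19,LW24}.

Both sides of \eqref{fold} are defined for $C^1$ maps, and the Margulis--Ruelle inequality needs no further regularity. To our knowledge, it has remained open whether \eqref{fold} holds in this class. The known failure of Pesin theory for $C^1$ diffeomorphisms \cite{Pu} does not decide the question, since such diffeomorphisms satisfy \eqref{fold}. The counterexamples to the Margulis--Ruelle inequality in \cite{Ri} use a non-compact phase space.

We show that \eqref{fold} is false for $C^1$ maps, even for homeomorphisms, and that H\"older continuity of the derivative is exactly what it requires. Our examples share one mechanism. At rare times the orbit comes close to the critical set, where the map moves a large amount of information about the past to a very small scale. No information is destroyed, so there is no folding entropy. The Lyapunov exponents register only the logarithm of the derivative at these times. Without a H\"older bound, this can be negligible compared with the amount of information moved.

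\subsection{The folding inequality}
We begin with a sufficient condition that involves no modulus of continuity.

\begin{thm}\label{A}
Let $f:M\to M$ be $C^1$ and let $\mu$ be an invariant probability measure. Suppose that there is a measurable function $r:M\to(0,1)$ with $\log r\in L^1(\mu)$ such that, for $\mu$-a.e. $x$,
\begin{equation}\tag{H}\label{H}
d(fy,fz)\ge r(x)\,d(y,z)\qquad\text{for all }y,z\in B(x,r(x)).
\end{equation}
Then \eqref{fold} holds.
\end{thm}

A \emph{modulus} is a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$. It is \emph{H\"older} if $\omega(t)=O(t^\alpha)$ as $t\to0$ for some $\alpha>0$. A $C^1$ map is $C^{1,\omega}$ if $\|Df(x)-Df(y)\|\le C\omega(|x-y|)$ locally in charts.

\begin{thm}\label{Bthm}
Let $M$ be a closed manifold of positive dimension and let $\omega$ be a modulus.
\begin{enumerate}
\item[(a)] If $\omega$ is H\"older, then \eqref{fold} holds for every $C^{1,\omega}$ self-map of $M$ and every invariant probability measure.
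\item[(b)] If $\omega$ is not H\"older, then there are a $C^{1,\omega}$ map $f:M\to M$ and an ergodic measure $\mu$ with $h_\mu(f)>0$ and $F_\mu(f)=0$, all of whose Lyapunov exponents are positive. In particular, \eqref{fold} fails.
\end{enumerate}
\end{thm}

Part (a) is the theorem of Liao and Wang \cite{LW18}. We recover it from Theorem \ref{A}.

\subsection{Entropy production}
Ruelle's entropy production is
\[
e_f(\mu)=F_\mu(f)-\int\log|\det Df|\,d\mu=F_\mu(f)+\int(\lambda^--\lambda^+)\,d\mu .
\]
If $\mu$ satisfies Pesin's formula, then \eqref{fold} says precisely that $e_f(\mu)\ge0$. This holds, therefore, whenever $Df$ is H\"older. The next two theorems show that it can otherwise fail for the natural steady state of a uniformly hyperbolic attractor.

We call a measure \emph{SRB} if its conditional measures on unstable manifolds are absolutely continuous. Its \emph{basin} is the set of points whose empirical measures converge to it. We write $\T=\R/\mathbb Z$.

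\begin{thm}\label{C}
Let $\omega$ be a non-H\"older modulus and let $\varepsilon\in(0,1/2)$. There is a $C^{1,\omega}$ map
\[
f(x,y)=(2x,\varphi(x,y)),\qquad \sup|\partial_y\varphi|<1,
\]
of the annulus $\T\times[-1,1]$ into its interior with the following property. It has an ergodic SRB measure $\mu$, with basin of full Lebesgue measure, such that $h_\mu(f)=\log2$, $F_\mu(f)=0$, and the Lyapunov exponents are $\log2$ and $\chi\in(-\varepsilon,0)$. Hence $\mu$ satisfies Pesin's formula, and
\[
e_f(\mu)<-\log2+\varepsilon<0 .
\]
\end{thm}

This map extends to a $C^{1,\omega}$ self-map of $\T^2$. It is injective only almost everywhere, and it has a large critical set. In the $C^1$ class, one critical point is enough, and no folding is needed at all. Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on $\T^2$, and let $\Lambda=(3+\sqrt5)/2$.

\begin{thm}\label{D}
For every $\varepsilon\in(0,1/2)$ there is a $C^1$ homeomorphism $f$ of $\T^2$ such that:
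\begin{enumerate}
\item[(i)] $f$ is a $C^\infty$ local diffeomorphism outside one point;
\item[(ii)] $f$ is topologically conjugate to $A$, and it preserves and uniformly contracts the stable foliation of $A$;
\item[(iii)] $f$ has an ergodic SRB measure $\mu$, with basin of full Lebesgue measure, whose entropy is $\log\Lambda$ and whose Lyapunov exponents are $\log\Lambda$ and $\chi\in[-\varepsilon,0)$.
\end{enumerate}
In particular, \eqref{fold} fails and $e_f(\mu)\le-\log\Lambda+\varepsilon<0$.
\end{thm}

\begin{remark}
One always has $e_f(\mu)\ge-\int\lambda^+\,d\mu$. Theorems \ref{C} and \ref{D} come arbitrarily close to this trivial bound.
\end{remark}

Section \ref{s2} collects the facts we use about folding entropy and moduli. Section \ref{s3} proves Theorem \ref{A} and Theorem \ref{Bthm}(a). Sections \ref{s4}, \ref{s5} and \ref{s6} prove Theorem \ref{Bthm}(b), Theorem \ref{C} and Theorem \ref{D}, and can be read independently of one another.

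\section{Folding entropy and moduli of continuity}\label{s2}

In this section we fix notation and record four lemmas. The letter $C$ denotes constants whose value may change between occurrences.

\subsection{Folding entropy}
Let $\B$ be the Borel $\sigma$-algebra of $M$. The folding entropy is
\[
F_\mu(f)=H_\mu(\B\mid f^{-1}\B)=\sup_{\mathcal Q}H_\mu(\mathcal Q\mid f^{-1}\B),
\]
where $\mathcal Q$ ranges over countable partitions of finite entropy. The chain rule for conditional entropy \cite{Ro} and the invariance of $\mu$ give
\begin{equation}\label{add}
F_\mu(f^n)=\sum_{i=0}^{n-1}H_\mu(f^{-i}\B\mid f^{-i-1}\B)=nF_\mu(f).
\end{equation}

\begin{lemma}\label{code}
Let $S$ be an automorphism of a standard probability space $(X,\mathbb P)$. Let $\pi:X\to M$ be measurable and injective on a set of full measure, with $f\circ\pi=\pi\circ S$. Then $\mu=\pi_*\mathbb P$ satisfies $h_\mu(f)=h_{\mathbb P}(S)$ and $F_\mu(f)=0$.
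\end{lemma}

\begin{proof}
An injective Borel map between standard spaces has a Borel inverse on its image. So $\pi$ is an isomorphism, and $f^{-1}\B=\B$ modulo $\mu$.
\end{proof}

\begin{lemma}[Ma\~n\'e {\cite[Lemma 2]{Ma}}]\label{mane}
Let $\mu$ be a Borel probability measure on $M$, and let $\rho:M\to(0,1)$ satisfy $\log\rho\in L^1(\mu)$. Then there is a countable partition $\mathcal Q$ of finite entropy such that $\operatorname{diam}\mathcal Q(x)\le\rho(x)$ for $\mu$-a.e. $x$.
\end{lemma}

\subsection{Moduli of continuity}
By concavity, $\omega(t)/t$ is non-increasing. In particular $t\le\omega(t)\le1$ on $[0,1]$.

\begin{lemma}\label{mod1}
Let $\omega$ be non-H\"older, and let $\ell_m$ increase to infinity with $\ell_{m+1}\le2\ell_m$. Then
\[
\liminf_{m\to\infty}\ \frac1{\ell_m}\log\frac1{\omega(e^{-\ell_m})}=0 .
\]
\end{lemma}

\begin{proof}
Given $\alpha>0$, there are arbitrarily large $\ell$ with $\omega(e^{-\ell})\ge e^{-\alpha\ell}$. If $\ell_m\le\ell<\ell_{m+1}$, then $\omega(e^{-\ell_m})\ge\omega(e^{-\ell})\ge e^{-2\alpha\ell_m}$.
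\end{proof}

\begin{lemma}\label{mod2}
If $|Dg|\le c\,\omega(\delta)$ and $\operatorname{Lip}(Dg)\le c\,\omega(\delta)/\delta$, then $|Dg(x)-Dg(y)|\le2c\,\omega(|x-y|)$ for all $x,y$.
\end{lemma}

\begin{proof}
For $|x-y|\ge\delta$, use the first bound and monotonicity. For $|x-y|<\delta$, use the second bound and concavity.
\end{proof}

\section{The inequality under an integrability condition}\label{s3}

This section proves Theorem \ref{A}. We run the counting argument of \cite{Ru78} backwards in time, inside the atoms of Ma\~n\'e's partition.

\subsection{Counting cubes in an inverse branch}
Let $d=\dim M$. Cut $M$ into finitely many Borel sets, each relatively compact in a chart. Intersect them with the dyadic cubes of side $2^{-j}$ in these charts. This gives increasing finite partitions $\mathcal P_j$ that generate $\B$. Their atoms have diameter at most $C2^{-j}$, and a ball of radius $R2^{-j}$ with $R\ge1$ meets at most $CR^d$ atoms.

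Let $\mathcal Q$ be given by Lemma \ref{mane} with $\rho=r/2$. Fix $n\ge1$ and put
\[
\mathcal Q_n=\bigvee_{i=0}^{n-1}f^{-i}\mathcal Q,\qquad r_n(x)=\prod_{i=0}^{n-1}r(f^ix).
\]
Let $N_j(x)$ be the number of atoms of $\mathcal P_j$ that meet $(\mathcal Q_n\vee f^{-n}\mathcal P_j)(x)$. Let $\sigma_{n,1}(x),\dots,\sigma_{n,d}(x)$ be the singular values of $D_xf^n$. By \eqref{H}, they are at least $r_n(x)$ almost everywhere.

\begin{lemma}\label{count}
There is a constant $C$, independent of $n$, such that for $\mu$-a.e. $x$
\[
\sup_jN_j(x)\le Cr_n(x)^{-d},\qquad
\limsup_{j\to\infty}N_j(x)\le C\prod_{i=1}^d\max\{1,\sigma_{n,i}(x)^{-1}\}.
\]
\end{lemma}

\begin{proof}
Let $y\in(\mathcal Q_n\vee f^{-n}\mathcal P_j)(x)$. Then $f^iy\in B(f^ix,r(f^ix))$ for $0\le i<n$, so \eqref{H} gives
\[
r_n(x)\,d(x,y)\le d(f^nx,f^ny)\le C2^{-j}.
\]
This proves the first bound.

For large $j$ we can write $y=\exp_xv$ with $|v|\le C2^{-j}/r_n(x)$. Since $f^n$ is differentiable at $x$, we get $|D_xf^n\,v|\le2C2^{-j}$ once $j$ is large, uniformly in $y$. The ellipsoid defined by this inequality is covered by $C\prod_i\max\{1,\sigma_{n,i}(x)^{-1}\}$ balls of radius $2^{-j}$. The image of each such ball under $\exp_x$ meets a bounded number of atoms of $\mathcal P_j$.
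\end{proof}

\subsection{Proofs of Theorem \ref{A} and Theorem \ref{Bthm}(a)}

\begin{proof}[Proof of Theorem \ref{A}]
For every $j$,
\[
h_\mu(f^n,\mathcal P_j)\le H_\mu(\mathcal P_j\mid f^{-n}\mathcal P_j)\le H_\mu(\mathcal Q_n\mid f^{-n}\mathcal P_j)+\int\log N_j\,d\mu .
\]
As $j\to\infty$, the left side tends to $nh_\mu(f)$. The first term on the right tends to $H_\mu(\mathcal Q_n\mid f^{-n}\B)$, which is at most $nF_\mu(f)$ by \eqref{add}. Since $\log r_n$ is integrable, Lemma \ref{count} and Fatou's lemma yield
\[
h_\mu(f)\le F_\mu(f)+\frac{\log C}{n}+\int\frac1n\sum_{i=1}^d\log^+\frac1{\sigma_{n,i}}\,d\mu .
\]
By Oseledets' theorem, the integrand tends to $\lambda^-$ almost everywhere. It is bounded by $\frac dn|\log r_n|$, and these Birkhoff averages are uniformly integrable. Letting $n\to\infty$ gives \eqref{fold}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bthm}(a)]
We may assume that $\int\lambda^-\,d\mu<\infty$. Then $\log|\det Df|$ is integrable. So is $\log m$, where $m(x)$ is the least singular value of $D_xf$.

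Let $Df$ be $\alpha$-H\"older with $\alpha\le1$. For small $\rho$, the mean value inequality in charts gives
\[
d(fy,fz)\ge(c_0m(x)-C\rho^\alpha)\,d(y,z)\qquad\text{for }y,z\in B(x,\rho),
\]
with a constant $c_0>0$. Hence $r=c\min\{1,m\}^{1/\alpha}$ satisfies \eqref{H} for small $c>0$, and Theorem \ref{A} applies.
\end{proof}

\section{A counterexample on the line}\label{s4}

In this section we prove Theorem \ref{Bthm}(b). The map shifts the digits of a real number. Each digit carries one letter of the future and one bit of storage for the past. Before the stored bits reach the leading digit, a rare command moves them deeper. Throughout, $\omega$ is non-H\"older and $B=20$.

\subsection{Tapes and their codes}
Let $m_k\ge2$ be integers, to be chosen below. Put
\[
M_k=m_1\cdots m_k,\qquad L_0=1,\qquad L_k=m_kL_{k-1}+k+1 .
\]
Then $L_k\ge2L_{k-1}$, and $L_k/M_k\le1+\sum_{j\ge1}(j+1)2^{-j}=4$.

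Let $Z=\prod_k\{0,\dots,m_k-1\}$ be the odometer with its Haar measure. We remove the countable orbit of $0$. Let $\kappa(z)$ be the number of carries in the addition $z+1$, so that $\kappa\ge k$ with probability $1/M_k$. On $X=Z\times\{0,1\}^{\mathbb Z}$, let $S$ be the product of $z\mapsto z+1$ and the $(\frac12,\frac12)$ Bernoulli shift. It is ergodic and has entropy $\log2$.

We use the \emph{data letters} $0,1$ and two further letters $\star,\bullet$. The \emph{command} $\mathsf c_k$ is the word $\star^k\bullet$, of length $k+1$. The \emph{tape} of $(z,\xi)\in X$ is the two-sided word obtained by writing the letters $\xi_i$ in order and inserting $\mathsf c_1\cdots\mathsf c_{\kappa(z+i)}$ after $\xi_i$.

Call each data letter a $0$-block. A $k$-block consists of $m_k$ consecutive $(k-1)$-blocks followed by $\mathsf c_k$, and has length $L_k$. Every data letter lies in exactly one $k$-block for each $k$, and these blocks exhaust the tape.

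A \emph{configuration} is a tape $(w_t)_{t\in\mathbb Z}$ numbered so that a data letter or a command begins at position $1$. The \emph{rank} $\rho(t)$ of a data letter at a position $t\le0$ is the least $k\ge1$ such that its $k$-block contains position $1$. Then $2-L_k\le t\le0$, so
\begin{equation}\label{window}
t+2L_k\in(L_k,2L_k]\qquad\text{when }\rho(t)=k .
\end{equation}
These windows are pairwise disjoint. Give the letters $0,1,\star,\bullet$ the values $\operatorname{val}=4,8,12,16$. The \emph{code} of the configuration is
\[
x=\sum_{j\ge1}\operatorname{val}(w_j)B^{-j}+2\sum_{t\le0,\ w_t\in\{0,1\}}w_t\,B^{-t-2L_{\rho(t)}} .
\]
Thus the $j$-th digit of $x$ is $\operatorname{val}(w_j)+2b_j$, where $b_j\in\{0,1\}$ is the \emph{stored bit}. All digits are even.

Fix a smooth $1$-periodic function $\beta:\R\to[0,1]$. We require it to equal $0$ near $[a/B,(a+1)/B]$ for $a\equiv0\pmod4$, and to equal $1$ near this interval for $a\equiv2\pmod4$. At a code $x$ we have $\beta(B^{j-1}x)=b_j$ and $\beta'(B^{j-1}x)=0$. Let $\gamma_k$ be the number with the $k+1$ digits $12,\dots,12,16$. Define
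\begin{gather*}
H_k(x)=2\sum_{j=1}^{2L_k}B^{-j}\beta(B^{j-1}x),\\
\Phi_k(x)=B^{k+1}\Big(x-\gamma_k-\big(1-B^{-2(L_{k+1}-L_k)}\big)H_k(x)\Big).
\end{gather*}

\begin{lemma}\label{step}
Let $x$ be the code of a configuration. Let $x'$ be the code obtained by advancing past the data letter or command at position $1$.
\begin{enumerate}
\item[(a)] If $w_1$ is a data letter, then the first digit of $x$ is $\operatorname{val}(w_1)$, and $x'=Bx-\operatorname{val}(w_1)+2w_1B^{-2L_1}$.
\item[(b)] If $\mathsf c_k$ begins at position $1$, then $x\in[\gamma_k,\gamma_k+B^{-k-1}]$, $x'=\Phi_k(x)$ and $\Phi_k'(x)=B^{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $b_1=0$ by \eqref{window}. No block of positive level ends with a data letter. So the old ranks do not change, and the letter just passed receives rank $1$.

(b) The command ends a $k$-block $Q$. The data letters of $Q$ have rank $k$, and all earlier ones have larger rank. By \eqref{window}, $b_j=0$ for $j\le L_k$. Since $L_k\ge k+1$, this locates $x$. Also by \eqref{window}, $H_k(x)$ is exactly the contribution of the data letters of $Q$ to the code. After the advance these letters have rank $k+1$, and the other ranks are unchanged. This gives $x'=\Phi_k(x)$. Finally, $H_k'(x)=0$.
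\end{proof}

\subsection{Construction of the map}
Let $p_k$ be the least positive integer such that
\begin{equation}\label{pk}
B^{2k-p_k}L_k\le2^{-k}\omega(B^{-2L_k}).
\end{equation}
Then $p_k\le1+3k+\log_BL_k+\log_B\big(1/\omega(B^{-2L_k})\big)$. By Lemma \ref{mod1}, we can choose $m_1,m_2,\dots$ successively so that $p_k\le2^{-k}L_k$. Hence
\begin{equation}\label{summ}
\sum_k\frac{k+1+p_k}{M_k}<\infty .
\end{equation}

Let $f_0:\R\to\R$ be smooth and compactly supported, with
\[
f_0(x)=\begin{cases}
Bx&\text{near }[0,1/B],\\
Bx-4&\text{near }[4/B,5/B],\\
Bx-8+2B^{-2L_1}&\text{near }[8/B,9/B],\\
0&\text{on }[11/B,14/B].
\end{cases}
\]
Let $\eta$ be a smooth function supported in $(-\frac12,\frac32)$ and equal to $1$ near $[0,1]$. Put
\[
g_k(x)=\eta\big(B^{k+1}(x-\gamma_k)\big)\,B^{-p_k}\Phi_k(x),\qquad f=f_0+\sum_{k\ge1}g_k .
\]
The cutoffs $\eta(B^{k+1}(\cdot-\gamma_k))$ have pairwise disjoint supports in $[11/B,14/B]$. We have $|H_k|\le1$, $|H_k'|\le CL_k$ and $|H_k''|\le CB^{2L_k}$. Since $L_k\ge k$, it follows that
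\[
|g_k|+|g_k'|\le CB^{2k-p_k}L_k,\qquad |g_k''|\le CB^{2k-p_k}L_k\,B^{2L_k}.
\]
By \eqref{pk} and Lemma \ref{mod2}, $f$ is $C^{1,\omega}$.

\subsection{Proof of Theorem \ref{Bthm}(b)}
In case (a) of Lemma \ref{step}, $f(x)=x'$ and $f'(x)=B$. In case (b), $f(x)=B^{-p_k}x'$. The next $p_k$ steps then multiply by $B$, so
\[
f^{1+p_k}(x)=x',\qquad (f^{1+p_k})'(x)=B^{k+1}.
\]

Let $\Pi(z,\xi)$ be the code of the configuration with $\xi_0$ at position $1$. We have shown that
\[
f^{\tau(z)}\big(\Pi(z,\xi)\big)=\Pi\big(S(z,\xi)\big),\qquad \tau(z)=1+\sum_{k=1}^{\kappa(z)}(1+p_k).
\]
The first digit of $\Pi(z,\xi)$ is $4$ or $8$, while that of each intermediate iterate is $12$ or $0$. By \eqref{summ}, $\tau$ is integrable. Let $\widehat X$ be the tower over $S$ with height $\tau$, with its normalized measure. The map
\[
\pi(z,\xi,i)=f^i\big(\Pi(z,\xi)\big),\qquad 0\le i<\tau(z),
\]
carries the tower automorphism to $f$.

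We check that $\pi$ is injective. The digits of $\Pi(z,\xi)$ determine the letters $w_j$ for $j\ge1$, and hence $\xi_i$ and $\kappa(z+i)$ for $i\ge0$. The first $i\ge0$ with $\kappa(z+i)\ge k$ determines $z$ modulo $M_k$, so $z$ is determined. This fixes the positions and ranks of the earlier data letters, and the stored bits give their values. Thus $\Pi$ is injective. Now the first positive time at which the orbit of $\pi(z,\xi,i)$ has first digit $4$ or $8$ is $\tau(z)-i$, and the point reached is $\Pi(S(z,\xi))$. So $\pi$ is injective too.

Let $\mu$ be the image of the tower measure. It is ergodic. By Lemma \ref{code} and Abramov's formula,
\[
F_\mu(f)=0,\qquad h_\mu(f)=\frac{\log2}{\int\tau}>0 .
\]
By \eqref{summ}, $\log|f'|$ is $\mu$-integrable. The derivative over each return is at least $B$, so the Lyapunov exponent is positive.

Finally, let $\dim M=d$. Multiply the map $(x,y)\mapsto(f(x),2y)$ of $\R\times\R^{d-1}$ by a compactly supported smooth cutoff equal to $1$ near $[0,1]\times\{0\}$. Identify $\R^d$ with an open subset of $M$, and extend the map by the constant value $0$. The result is a $C^{1,\omega}$ self-map of $M$. The measure $\mu\times\delta_0$ has the same entropy and folding entropy as $\mu$, and its additional exponents equal $\log2$. \qed

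\section{Negative entropy production for every non-H\"older modulus}\label{s5}

This section proves Theorem \ref{C}. The fiber maps usually contract very weakly. On rare occasions they fold the whole fiber into a tiny interval. A small random translation then separates the different pasts. Generic translations have been used in a similar way to study the smooth skew products of \cite{Ts}.

\subsection{Construction of the map}
Fix $\theta=e^{-\varepsilon/8}$ and a large integer $m_0$. For $m\ge m_0$, let $I_m=[2^{-m-1},2^{-m}]$. If $I_m=[u,v]$, let $\alpha_m(x)=(x-u)^2(v-x)^2$ on $I_m$, and $\alpha_m=0$ elsewhere. Then $|\alpha_m|$, $|\alpha_m'|$ and $\operatorname{Lip}(\alpha_m')$ are at most $2^{-m}$. Moreover,
\begin{equation}\label{alpham}
\sum_{m\ge m_0}\int_{I_m}|\log\alpha_m|\,dx\le Cm_02^{-m_0}.
\end{equation}
Let $I=[2^{-m_0},1]$. Choose $\alpha\in C^{1,1}(\T)$, vanishing outside the interior of $I$, with $0<\alpha\le\theta$ in that interior and $\int_I\log\alpha>-\varepsilon/4$.

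For integers $m_0<m_1<m_2<\cdots$, put $\delta_0=1$ and, for $k\ge1$,
\[
n_k=2^{m_k+k},\quad N_k=2^{3n_k},\quad A_k=2^{-9n_k},\quad \delta_k=2^{-11n_k},\quad c_k=e^{-4^k}.
\]
We choose the $m_k$ successively, with $m_1$ large, so that
\begin{gather}
|I_{m_k}|\log\frac1{\omega(\delta_k)}\le\varepsilon2^{-k-2},\label{c1}\\
6A_k\le c_k\delta_{k-1},\qquad 2^{1-n_k}(2/c_k)^k\le2^{-k}.\label{c2}
\end{gather}
Since $|I_{m_k}|=2^{k-1}/n_k$, Lemma \ref{mod1} gives \eqref{c1} for infinitely many values of $m_k$. Condition \eqref{c2} holds for all large values.

Let $\beta:\R\to[0,1]$ be smooth, supported in $(-1,2)$ and equal to $1$ on $[0,1]$. Let $t=(t_{k,i})$, for $k\ge1$ and $i\in\mathbb Z/N_k\mathbb Z$, be independent random variables, uniform on $[-1,1]$. The function
\[
b_t(x)=\sum_{k\ge1}A_k\sum_{i\in\mathbb Z}t_{k,i}\,\beta(N_kx-i)
\]
is $1$-periodic, and its $C^2$ norm is at most $C\sum_kN_k^{-1}$. For $x\in[0,1)$ define
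\begin{multline*}
\varphi(x,y)=b_t(x)+\Big(\alpha(x)+\sum_{m\notin\{m_1,m_2,\dots\}}\alpha_m(x)\Big)y\\
+\sum_{k\ge1}\alpha_{m_k}(x)\,\omega(\delta_k)\,\delta_k\sin\frac{x+y}{\delta_k}.
\end{multline*}
We write $\varphi_x=\varphi(x,\cdot)$ and $f(x,y)=(2x,\varphi(x,y))$.

The $k$-th term of the last sum satisfies Lemma \ref{mod2} with $\delta=\delta_k$ and $c=C2^{-m_k}$. The remaining part of $\varphi$ is $C^{1,1}$. Hence $f$ is $C^{1,\omega}$.

We have $|\partial_y\varphi|\le\theta$ and $|\varphi(x,y)|\le\theta|y|+\|b_t\|_\infty+\delta_1$. Thus, for $m_1$ large, $f$ maps the annulus into its interior. It also maps into itself a thin strip around $y=0$ on which $|\partial_x\varphi|\le1/2$. Graphs in this strip of slope at most $1/2$ are therefore mapped to graphs of slope at most $1/2$.

\subsection{The SRB measure}
Let $X=[0,1)\times\{0,1\}^{\mathbb N}$, and let $\mathbb P$ be the product of Lebesgue measure and the $(\frac12,\frac12)$ Bernoulli measure. For $\hat x=(x,\xi)$, put $x_0=x$ and $x_{-i}=(x_{-i+1}+\xi_i)/2$. Let
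\[
S(x,\xi)=\big(2x\bmod1,\ (\lfloor2x\rfloor,\xi_1,\xi_2,\dots)\big)
\]
be the baker's map. Define
\[
Y_n(\hat x)=\varphi_{x_{-1}}\circ\cdots\circ\varphi_{x_{-n}}(0),\qquad Y=\lim_{n\to\infty}Y_n,\qquad\pi(\hat x)=(x,Y(\hat x)).
\]
Then $f\circ\pi=\pi\circ S$, and $\mu=\pi_*\mathbb P$ is ergodic.

For each $\xi$, the function $Y(\cdot,\xi)$ is $\frac12$-Lipschitz, and its graph is a local unstable manifold. So $\mu$ is an SRB measure. For almost every $x$, some point $\pi(x,\xi)$ lies in the basin of $\mu$. Since the fibers are contracted, the whole fiber over $x$ then lies in the basin. The Lyapunov exponents are $\log2$ and $\chi=\int\log|\partial_y\varphi|\,d\mu\le\log\theta$.

\begin{lemma}\label{chi}
For $m_0$ large and every $t$, we have $\chi>-\varepsilon$.
\end{lemma}

\begin{proof}
Fix $\xi$. The phase $(x+Y(x,\xi))/\delta_k$ increases in $x$ with slope between $1/(2\delta_k)$ and $3/(2\delta_k)$. Since $|I_{m_k}|\ge2\pi\delta_k$, this gives
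\[
\int_{I_{m_k}}\Big|\log\Big|\cos\frac{x+Y(x,\xi)}{\delta_k}\Big|\Big|\,dx\le C|I_{m_k}| .
\]
Together with \eqref{alpham} and \eqref{c1}, we obtain $\chi\ge-\varepsilon/4-Cm_02^{-m_0}-\varepsilon/4$.
\end{proof}

\subsection{Separation of pasts}
Let $R_k$ be the set of $\hat x$ such that $x_{-i}\in I_{m_k}$ for some $1\le i\le n_k$. Over $I_{m_k}$, the image of each fiber has diameter at most $\delta_k$. Therefore
\begin{equation}\label{reset}
|Y-Y_{n_k}|\le\delta_k\qquad\text{on }R_k .
\end{equation}
Put $p=|I_{m_k}|$. As $I_{m_k}$ is a dyadic interval, two visits to it at times $i$ apart have covariance at most $p2^{-i}$. The number of visits thus has mean $n_kp$ and variance at most $3n_kp$. By Chebyshev's inequality,
\begin{equation}\label{hit}
\mathbb P(X\setminus R_k)\le\frac3{n_kp}=6\cdot2^{-k}.
\end{equation}

\begin{lemma}\label{sep}
For almost every $(\hat x,t)$, the following holds for all large $k$:
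\begin{equation}\label{star}
|Y(\hat x)-Y_{n_k}(x,\xi')|>\delta_k\quad\text{whenever }(\xi'_1,\dots,\xi'_k)\ne(\xi_1,\dots,\xi_k).
\end{equation}
\end{lemma}

\begin{proof}
Write $n=n_k$ and $N=N_k$. The \emph{nodes} of order $l$ are the points $(x+q)/2^l$ with $0\le q<2^l$. We consider orders $1\le l\le n$, and regard nodes with different labels $(l,q)$ as different. Consider three conditions.
\begin{enumerate}
\item[(a)] $\hat x\in R_k$, and none of $x_{-1},\dots,x_{-k}$ lies in $[0,2^{-m_k}]$.
\item[(b)] Each node of order at most $k$ is at distance more than $2/N$ in $\T$ from every other node.
\item[(c)] $|\partial_y\varphi(\pi S^{-l}\hat x)|\ge c_k$ for $1\le l\le k$.
\end{enumerate}

By \eqref{hit}, (a) fails with probability at most $6\cdot2^{-k}+k2^{-m_k}$. By Lemma \ref{chi} and Markov's inequality, (c) fails with probability at most $k4^{-k}$.

For (b), two nodes of the same order are at distance at least $2^{-n}$. The difference of two nodes of different orders is affine in $x$, with slope between $2^{-n}$ and $1/2$ in absolute value. It is within $2/N$ of an integer with probability at most $8\cdot2^n/N$. There are fewer than $2^{k+n+2}$ relevant pairs, so (b) fails with probability at most $2^{k+5-n}$. All three bounds are summable in $k$.

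Now fix $\hat x$ satisfying (a) and (b). Fix a word $\xi'$ of length $n$ that first differs from $\xi$ at an index $j\le k$. Choose $i$ with $x_{-j}\in[i/N,(i+1)/N)$. We vary $s=t_{k,i}$ and keep all other parameters fixed. By (b), the corresponding bump vanishes at every node other than $x_{-j}$. Hence $Y_n(x,\xi')$ does not depend on $s$, while
\[
Y_n(\hat x)=\varphi_{x_{-1}}\circ\cdots\circ\varphi_{x_{-j+1}}(y_*+A_ks).
\]
Here neither $y_*$ nor the $j-1$ displayed maps depend on $s$.

Suppose that (c) holds for some value $s_0$. By (a), the visit to $I_{m_k}$ occurs more than $k$ steps in the past. So, for every $s$ and $l<j$, the argument of $\varphi_{x_{-l}}$ above is within $2A_k+\delta_k\le3A_k$ of the value of $Y(S^{-l}\hat x)$ at $s_0$. Also by (a), $|\varphi_{x_{-l}}''|\le1/\delta_{k-1}$. By \eqref{c2}, each of these maps has derivative at least $c_k/2$ in absolute value at its argument. Consequently $s\mapsto Y_n(\hat x)$ is monotone, with derivative at least $A_k(c_k/2)^k$ in absolute value.

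If \eqref{star} fails for $\xi'$, then $|Y_n(\hat x)-Y_n(x,\xi')|\le2\delta_k$ by \eqref{reset}. The probability in $s$ of this event is at most
\[
\frac{2\delta_k}{A_k(c_k/2)^k}=2\cdot4^{-n}(2/c_k)^k .
\]
Sum over the at most $2^n$ words $\xi'$ and use \eqref{c2}. The probability that (a), (b), (c) hold and \eqref{star} fails is at most $2^{-k}$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
By \eqref{hit}, Lemma \ref{sep} and Fubini's theorem, we can fix $t$ and a set $X_0$ of full measure with the following property. Every $\hat x\in X_0$ lies in $R_k$ and satisfies \eqref{star} for all large $k$.

Suppose that distinct points $(x,\xi)$ and $(x,\xi')$ of $X_0$ have the same image under $\pi$. For large $k$, \eqref{reset} gives
\[
|Y(x,\xi)-Y_{n_k}(x,\xi')|=|Y(x,\xi')-Y_{n_k}(x,\xi')|\le\delta_k ,
\]
which contradicts \eqref{star}. So $\pi$ is injective on $X_0$. Lemma \ref{code} gives $h_\mu(f)=\log2$ and $F_\mu(f)=0$. By Lemma \ref{chi},
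\[
e_f(\mu)=-\log2-\chi<-\log2+\varepsilon. \qed
\]

\section{A homeomorphism with one critical point}\label{s6}

In this section we prove Theorem \ref{D}. We start from a smooth map that collapses the stable segments of a square. Its SRB measure lives on countably many curves, and along these curves we can raise the stable derivative without moving their points. We then shrink the square and repeat.

\subsection{Perturbations along the stable direction}
Let $e_u,e_s$ be orthonormal eigenvectors of $A$ with eigenvalues $\Lambda,\Lambda^{-1}$, and let $(u,s)$ be the corresponding local coordinates. Fix $e^{-\varepsilon}<\tau_0<\theta<1$, so that $\tau_0>\Lambda^{-1}$. All norms below are supremum norms. For $w\in C^1(\T^2)$, put
\[
f_w(z)=Az+w(z)e_s,\qquad D_w=\Lambda^{-1}+\partial_sw .
\]
Then $Df_w=\left(\begin{smallmatrix}\Lambda&0\\ \partial_uw&D_w\end{smallmatrix}\right)$. Call $w$ \emph{admissible} if $0\le D_w\le\theta$. Since $\Lambda>2$, an admissible map preserves the class of graphs $s=Y(u)$ with slope at most $\|\partial_uw\|$.

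\begin{lemma}\label{conj}
For admissible $w$ there is a unique continuous function $v_w$ such that $G_w(z)=z+v_w(z)e_s$ satisfies $f_w\circ G_w=G_w\circ A$. It is Lipschitz in the direction $e_u$, and
\[
\|v_w-v_{w'}\|\le\frac{\|w-w'\|}{1-\theta}.
\]
The measure $\mu_w=(G_w)_*\Leb$ is ergodic, has full support, and gives zero mass to each stable leaf.
\end{lemma}

\begin{proof}
The equation reads $v(Az)=\Lambda^{-1}v(z)+w(z+v(z)e_s)$. The derivative of the right side in $v$ lies in $[0,\theta]$. So $v_w$ is the fixed point of a $\theta$-contraction of $C^0(\T^2)$, which gives uniqueness and the estimate. The contraction preserves the closed set of functions that are $\|\partial_uw\|$-Lipschitz along $e_u$. Finally, $G_w$ is homotopic to the identity, hence onto, and it maps each stable leaf into itself.
\end{proof}

In particular, if $\psi$ is bounded and lower semicontinuous, then $w\mapsto\int\psi\,d\mu_w$ is lower semicontinuous in the supremum norm.

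\subsection{Two perturbation lemmas}
For $t\le0.3$, let $Q(t)$ be the open square $|u|,|s|<t$ in $\T^2$. The first lemma shrinks the collapsed square.

\begin{lemma}\label{shrink}
Let $w$ be smooth, with $D_w\ge0$ and $\{D_w=0\}=\overline{Q(t)}$. Let $0<t'<t<t^*$. Then there is a smooth $\tilde w$, arbitrarily $C^1$-close to $w$, such that $\tilde w-w$ is supported in $Q(t^*)$, $D_{\tilde w}\ge0$ and $\{D_{\tilde w}=0\}=\overline{Q(t')}$.
\end{lemma}

\begin{proof}
Fix $t''\in(t,t^*)$. Let $\rho\ge0$ be smooth and positive exactly on $Q(t'')\setminus\overline{Q(t')}$. Let $\sigma\ge0$ be a smooth function of $s$, supported in $(t'',t^*)$, with integral $1$. There is a smooth function $q$ supported in $Q(t^*)$ with
\[
\partial_sq(u,s)=\rho(u,s)-\sigma(s)\int\rho(u,s')\,ds' .
\]
The negative term is supported in a compact set where $D_w>0$. So $\tilde w=w+cq$ works for all small $c>0$.
\end{proof}

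The second lemma raises the stable derivative on most of the measure.

\begin{lemma}\label{raise}
Let $w$ be smooth and admissible, with $D_w=0$ on an open square $R$. Let $U$ be open and let $\tau<\theta$, with $0<D_w\le\tau$ on $\overline U$. For every $\delta>0$ there are a smooth admissible $w'=w+p$, with $p$ supported in $U$, and a set $E$ with $\Leb(E)>1-\delta$, such that:
\begin{enumerate}
\item[(a)] $\|p\|\le\delta$, $\|\partial_sp\|\le\tau$, $\|\partial_up\|\le\tau\|\partial_uw\|+\delta$, and $D_{w'}\ge D_w/2$;
\item[(b)] $G_{w'}=G_w$ on $E$;
\item[(c)] $D_{w'}(G_wz)=\tau$ whenever $z\in E$ and $G_wz\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f,G,\mu$ for $f_w,G_w,\mu_w$. Let $R'$ be an open square with closure in $R$. Since $\mu(R')>0$ and $A$ is ergodic, there is $N$ such that
\[
E_0=\{z:\ G(A^{-n}z)\in R'\text{ for some }1\le n\le N\}
\]
has measure greater than $1-\delta/2$. Ergodicity also shows that $\mu$ is carried by $\bigcup_{n\ge1}f^n(R)$.

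The map $f$ is constant on each stable segment of $R$. So $f^n(R)$ is the image under $f^n$ of a single unstable segment. Hence $\mu$ is carried by countably many short smooth graphs $s=Y(u)$ of slope at most $\|\partial_uw\|$. By inner regularity, there are finitely many disjoint compact sets $K_i\subset U$, each contained in such a graph $s=Y_i(u)$, whose union $K$ satisfies
\[
\mu(U\setminus K)<\frac{\delta}{2(N+1)} .
\]

Choose smooth cutoffs $\eta_i(u)\in[0,1]$ equal to $1$ on the $u$-projection of $K_i$. Take their supports close to these projections, and take $\rho>0$ small. Then the tubes
\[
T_i=\{(u,s):\ u\in\operatorname{supp}\eta_i,\ |s-Y_i(u)|\le\rho\}
\]
are disjoint subsets of $U$, and $D_w$ oscillates by at most $\theta-\tau$ on each stable segment of $T_i$.

For any $\kappa>0$ there is a smooth function $\zeta$, supported in $(-\rho,\rho)$, with
\[
\zeta(0)=0,\qquad\zeta'(0)=1,\qquad-\kappa\le\zeta'\le1,\qquad|\zeta|\le\kappa .
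\]
For instance, multiply $c\arctan(s/c)$, with $c$ small, by a fixed even cutoff that decreases in $|s|$. Put $\beta_i(u)=\tau-D_w(u,Y_i(u))\in[0,\tau]$. Define
\[
p(u,s)=\eta_i(u)\beta_i(u)\,\zeta(s-Y_i(u))\quad\text{on }T_i,
\]
and $p=0$ elsewhere. On $T_i$ we have
\[
-\kappa\le\partial_sp\le\beta_i(u),\qquad|\partial_up|\le\kappa\|(\eta_i\beta_i)'\|+\tau\|\partial_uw\| .
\]
So, for small $\kappa$, $w'$ is admissible and (a) holds. Moreover, $p=0$ and $D_{w'}=\tau$ on $K$.

Let $E$ be the set of $z\in E_0$ such that $G(A^{-j}z)\notin U\setminus K$ for $0\le j\le N$. Then $\Leb(E)>1-\delta$, and (c) holds.

To prove (b), let $z\in E$ and choose $n$ as in the definition of $E_0$. By Lemma \ref{conj}, $G_{w'}(A^{-n}z)$ differs from $G(A^{-n}z)\in R'$ by a stable displacement of size at most $\kappa/(1-\theta)$. For small $\kappa$, both points lie on one stable segment of $R$, on which $f_{w'}=f$ is constant. Therefore $G_{w'}(A^{-n+1}z)=G(A^{-n+1}z)$. Since $f_{w'}=f$ outside $U\setminus K$, this equality propagates along the orbit up to $G_{w'}(z)=G(z)$.
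\end{proof}

\subsection{The induction}
Put $\tau_k=2^{-k}\tau_0$. We construct smooth admissible functions $w_k$, numbers $t_k\downarrow0$, and open sets $V_0=\T^2\supset V_1\supset\cdots$. For $k\ge1$, the set $V_k$ is a square $Q(r_k)$ with $t_k<r_k<2t_k$. Write $D_k,G_k,\mu_k$ for the objects attached to $w_k$, and define
\[
\psi_k=\begin{cases}\log D_k&\text{outside }V_k,\\ \log\tau_k&\text{on }V_k.\end{cases}
\]
We require that
\begin{equation}\tag{$P_k$}
\{D_k=0\}=\overline{Q(t_k)},\qquad D_k<\tau_k\text{ on }\overline{V_k},\qquad\int\psi_k\,d\mu_k>-\varepsilon .
\end{equation}
The first two conditions make $\psi_k$ bounded and lower semicontinuous. So there is $d_k>0$ such that
\begin{equation}\label{robust}
\int\psi_k\,d\mu_w>-\varepsilon\qquad\text{for all admissible $w$ with }\|w-w_k\|\le2d_k .
\end{equation}

To start, let $\rho:\T^2\to[0,1]$ be smooth, supported in $Q(2t_0)$, and equal to $1$ exactly on $\overline{Q(t_0)}$. Let $\sigma\ge0$ be a fixed smooth function supported in $(0.1,0.2)$, with integral $1$. Define $w_0$, supported in $Q(0.3)$, by
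\[
\Lambda\,\partial_sw_0(u,s)=-\rho(u,s)+\sigma(s)\int\rho(u,s')\,ds' .
\]
Then $(P_0)$ holds for small $t_0$, because $\tau_0>\max\{\Lambda^{-1},e^{-\varepsilon}\}$.

Assume $(P_k)$. Since $\mu_k(\{0\})=0$, we can choose $t_{k+1}\le t_k/4$ so small that the lower semicontinuous function
\[
\psi^*=\psi_k+\mathbf 1_{\overline{Q(2t_{k+1})}}\,\log\tau_{k+1}
\]
satisfies $\int\psi^*\,d\mu_k>-\varepsilon$. Lemma \ref{shrink} gives $\tilde w$, equal to $w_k$ outside $V_k$, with $\{D_{\tilde w}=0\}=\overline{Q(t_{k+1})}$. Note that $D_k=0$ on $\overline{Q(2t_{k+1})}$. Taking $\tilde w$ close enough to $w_k$, we therefore obtain
\[
D_{\tilde w}<\tau_k\text{ on }\overline{V_k},\qquad D_{\tilde w}<\tau_{k+1}\text{ on }\overline{Q(2t_{k+1})},\qquad\int\psi^*\,d\mu_{\tilde w}>-\varepsilon .
\]
In particular, $\tilde w$ is admissible. Choose $r_{k+1}\in(t_{k+1},2t_{k+1})$ so that $V_{k+1}=Q(r_{k+1})$ has $\mu_{\tilde w}$-null boundary. Apply Lemma \ref{raise} to $\tilde w$ with $U=V_k\setminus\overline{V_{k+1}}$ and $\tau=\tau_k$, and call the result $w_{k+1}$. The first two conditions of $(P_{k+1})$ hold.

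For the third, let $z\in E$ with $G_{\tilde w}z\notin\partial V_{k+1}$. Then $G_{k+1}z=G_{\tilde w}z$. At this point $\psi_{k+1}$ equals $\log D_k$, $\log\tau_k$ or $\log\tau_{k+1}$, according as the point lies outside $V_k$, in $U$, or in $V_{k+1}$. In each case $\psi_{k+1}\ge\psi^*$ there.

Since $D_{k+1}\ge D_{\tilde w}/2$, we have $\psi_{k+1}\ge-C_k$ everywhere, with $C_k$ independent of $\delta$. As $\psi^*\le0$, it follows that
\[
\int\psi_{k+1}\,d\mu_{k+1}\ge\int\psi^*\,d\mu_{\tilde w}-C_k\delta>-\varepsilon
\]
for small $\delta$. This proves $(P_{k+1})$.

By Lemma \ref{raise}(a), we can also take $\tilde w-w_k$ and $\delta$ so small that
\begin{equation}\label{inc}
\begin{gathered}
\|w_{k+1}-w_k\|\le2^{-k}\min\{1,d_0,\dots,d_k\},\qquad\|\partial_s(w_{k+1}-w_k)\|\le2\cdot2^{-k},\\
\|\partial_u(w_{k+1}-w_k)\|\le2\cdot2^{-k}\big(1+\|\partial_uw_k\|\big).
\end{gathered}
\end{equation}

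\subsection{Proof of Theorem \ref{D}}
By \eqref{inc}, the norms $\|\partial_uw_k\|$ are bounded, and $w_k$ converges in $C^1$ to an admissible function $w$. Put $f=f_w$, $G=G_w$ and $\mu=\mu_w$.

Outside $V_k$ we have $w=w_k$, and the sets $V_k$ shrink to the point $0$. So $w$ is smooth and $D_w>0$ on $\T^2\setminus\{0\}$. This proves (i). The lift of $f$ to $\R^2$ maps each stable line onto a stable line by a strictly increasing map, and it permutes these lines as $A$ does. Hence $f$ is a homeomorphism.

Suppose that the lift of $G$ identifies two points $z,z'$ of $\R^2$. They lie on one stable line. Since the lift of $f$ is injective, $A^{-n}z$ and $A^{-n}z'$ are also identified for all $n\ge0$. Thus $\Lambda^n|z-z'|\le2\|v_w\|$ for all $n$, and $z=z'$. So $G$ is a conjugacy. As $D_w\le\theta$, this proves (ii). It also gives $h_\mu(f)=\log\Lambda$ and $F_\mu(f)=0$.

The map $G$ sends each unstable segment of $A$ onto a Lipschitz graph over it, which is a local unstable manifold of $f$. So $\mu$ is an SRB measure. For Lebesgue-a.e. $z$, the point $Gz$ lies in the basin of $\mu$. So does $z$, because it is on the same contracted leaf.

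The Lyapunov exponents are $\log\Lambda$ and $\chi=\int\log D_w\,d\mu\le\log\theta$. By \eqref{inc}, $\|w-w_k\|\le2d_k$ for every $k$. Hence \eqref{robust} gives
\[
\int_{\T^2\setminus V_k}\log D_w\,d\mu\ge\int\psi_k\,d\mu>-\varepsilon .
\]
Since $\mu(\{0\})=0$, monotone convergence yields $\chi\ge-\varepsilon$. This proves (iii). Finally,
\[
F_\mu(f)+\int\lambda^-\,d\mu\le\varepsilon<\log\Lambda=h_\mu(f),\qquad e_f(\mu)=-\log\Lambda-\chi\le-\log\Lambda+\varepsilon. \qed
\]

\end{document}
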